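\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\h{\mathfrak{h}}
\def\SL{\mathrm{SL}}
\def\e{\mathbf{e}}
\DeclareMathOperator{\Grit}{Grit}
\DeclareMathOperator{\Borch}{Borch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The converse of the theta block conjecture]{Gritsenko lifts, Borcherds products and the converse of the theta block conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the modular forms of weight at least four that are both Gritsenko lifts and Borcherds products, for every paramodular level and for every lattice that splits two hyperbolic planes. They are exactly the lifts of theta blocks of $q$-order one. The proof writes the third Fourier--Jacobi coefficient of the difference of the two liftings as a sum of residues on an elliptic curve. As a warm-up, we show that $q$-order one is necessary in all weights. In weights two and three we exclude theta denominators except for three pairs of weight and rank, where we only restrict them.
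\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we study the modular forms that lie in the image of both V.~Gritsenko's additive lifting~\cite{Gr94} and R.~Borcherds' multiplicative lifting~\cite{Bo95,Bo98}. Such a form is an identity between an infinite sum and an infinite product, the basic example being Igusa's cusp form $\chi_{10}$. Gritsenko, C.~Poor and D.~Yuen~\cite{GPY} took up the problem of finding these forms on paramodular groups. Their theta block conjecture gives a sufficient condition: the Jacobi form being lifted should be a product of theta functions and a power of $\eta$ that vanishes to order one in~$q$. We prove that this condition is also necessary, outside three cases of small weight and rank.

The argument has two parts. The first shows that the Jacobi form is a \emph{quotient} of theta functions of $q$-order one. The second removes the denominators. For this we attach to the quotient a meromorphic differential on an elliptic curve. Its residues at torsion points compare the two liftings, and its remaining poles come from the denominators. Degenerating the curve then forces one of the numbers $9,55,285,\dots$ to be a binomial coefficient $\binom{n}{i}$ with $n\le 8$, which none of them is.

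We state the results in \S\ref{sec:results}, discuss earlier work in \S\ref{sec:earlier}--\S\ref{sec:witten}, and recall the two liftings in \S\ref{sec:background}.

\subsection{Statement of results}\label{sec:results}

Let $L\ne 0$ be an even positive definite lattice with dual $L^\vee$. Put $\e(x)=e^{2\pi i x}$ and $q=\e(\tau)$ for $\tau$ in the upper half plane $\h$. Let $\eta$ be the Dedekind eta function, let $\vartheta$ be the odd Jacobi theta function, and set
\begin{equation}\label{eq:theta}
\theta(\tau,x):=\frac{\vartheta(\tau,x)}{\eta(\tau)}=q^{1/12}(s^{1/2}-s^{-1/2})\prod_{n\ge1}(1-q^ns)(1-q^ns^{-1}),\qquad s=\e(x).
\end{equation}

\begin{defn}
For an even function $c\colon L^\vee\to\Z$ with finite support, the associated \emph{theta quotient} is
$$
\Theta_c(\tau,z)=\eta(\tau)^{c(0)}\prod_{\ell>0}\theta(\tau,(\ell,z))^{c(\ell)},\qquad z\in L\otimes\C,
$$
where $\ell>0$ runs over one vector from each pair $\pm\ell\neq0$. It has weight $c(0)/2$ and \emph{$q$-order} $\frac1{24}\sum_\ell c(\ell)$. It is a \emph{theta block} if $c(\ell)\ge0$ for all $\ell\neq0$.
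\end{defn}

In the three theorems below, $\phi$ is a nonzero holomorphic Jacobi form of integral weight $k$, index $L$ and trivial character, and we assume that its Gritsenko lift $\Grit(\phi)$ is a constant multiple of a Borcherds product. Paramodular forms of level $N$ correspond to the rank one lattice $L=\langle 2N\rangle$.

\begin{thm}\label{thm:order}
The form $\phi$ is a constant multiple of a theta quotient $\Theta_c$ of $q$-order one, and $2\le k\le 12-\rk L$.
\end{thm}

In particular, the lift of a theta block of $q$-order greater than one is never a Borcherds product, and neither is any Gritsenko lift of weight at least $12$. Our main result concerns the sign of $c$.

\begin{thm}\label{thm:main}
If $k+\rk L\ge5$, then $\Theta_c$ is a theta block. That is, up to a constant,
\begin{equation}\label{eq:block}
\phi(\tau,z)=\eta(\tau)^{3k-12}\prod_{i=1}^{12-k}\vartheta(\tau,(\ell_i,z))
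\end{equation}
for nonzero vectors $\ell_i\in L^\vee$ with $\sum_i(\ell_i,z)^2=(z,z)$.
\end{thm}

The hypothesis always holds when $k\ge4$, and there we obtain a complete list.

\begin{cor}\label{cor:list}
Let $k\ge4$. Up to constants, the nonzero Gritsenko lifts of weight $k$ that are Borcherds products are exactly the lifts of the forms~\eqref{eq:block}. For the paramodular group of level $N$, they are in bijection with the ways of writing $2N$ as an unordered sum of $12-k$ positive squares.
\end{cor}

Theorem~\ref{thm:main} omits the pairs $(k,\rk L)=(2,1)$, $(3,1)$ and $(2,2)$. We have not been able to exclude denominators in these cases. We can show that a counterexample would have to be of a special shape.

\begin{thm}\label{thm:low}
If $\Theta_c$ is not a theta block, then the convex hull of $\{\ell\mid c(\ell)\neq0\}$ is three times the convex hull of $\{\ell\mid c(\ell)<0\}$. In rank one, if $\vartheta(\tau,ez)$ is the factor of the denominator with $e$ largest, then the numerator contains $\vartheta(\tau,2ez)\vartheta(\tau,3ez)$ and has at most ten factors $\vartheta(\tau,dz)$ with $d>e$.
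\end{thm}

\subsection{Relation to the theta block conjecture}\label{sec:earlier}

Theta blocks were introduced by Gritsenko, N.-P.~Skoruppa and D.~Zagier~\cite{GSZ}. The conjecture of~\cite{GPY} says that the lift of a holomorphic theta block of $q$-order one is a Borcherds product. It was proved there in weights $4\le k\le 11$, using Gritsenko's reflective forms for the lattices $D_m$; see~\cite{Gr18}. Families in weights two and three were treated by Gritsenko and H.~Wang~\cite{GW} and by M.~Dittmann and Wang~\cite{DW}, and the general case by Wang and B.~Williams~\cite{WW}. These results construct examples, and we use them only for the existence half of Corollary~\ref{cor:list}.

The closest earlier result in our direction is due to B.~Heim and A.~Murase~\cite{HM}. They showed that at level one, $\chi_{10}$ is characterized by being both a Saito--Kurokawa lift and a Borcherds product. This is the case $N=1$ of Corollary~\ref{cor:list}, where the only decomposition is $2=1^2+1^2$.

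The assumption of trivial character matters. Among the lifts with character constructed by Gritsenko and V.~Nikulin~\cite{GN} are Borcherds products whose first coefficient involves the quintuple product $\eta(\tau)\vartheta(\tau,2z)/\vartheta(\tau,z)$.

\subsection{Comparison with the Witten genus of a complete intersection}\label{sec:witten}

P.~Landweber and R.~Stong showed that the Witten genus of a string complete intersection vanishes by writing it as the only residue of an elliptic function; see~\cite{HBJ}. For multidegree $(d_1,\dots,d_r)$ in $\mathbb{CP}^{n}$ that function is $\prod_i\vartheta(d_ix)/\vartheta(x)^{n+1}$, and it is elliptic because $\sum d_i^2=n+1$. We use the same device in \S\ref{sec:residue}, where the corresponding identity is
$$
24+1=3^2+4^2.
$$
The number $24$ is $\sum_\ell c(\ell)$, so $q$-order one plays the role of the string condition.

\subsection{Notation and background}\label{sec:background}

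We write $\zeta^\ell=\e((\ell,z))$. For a function $\phi$ that is $1$-periodic in $\tau$ and is assigned the weight $k$, the index-raising operators~\cite[\S4]{EZ} are
\begin{equation}\label{eq:V}
(\phi|V_m)(\tau,z)=\frac1m\sum_{aa'=m}\ \sum_{b\bmod a'}a^k\,\phi\Big(\frac{a\tau+b}{a'},az\Big).
\end{equation}
If $\phi=\sum_n\phi_n(z)q^n$, then the coefficient of $q^n$ in $\phi|V_m$ is $\sum_{a\mid(n,m)}a^{k-1}\phi_{nm/a^2}(az)$.

Both liftings produce modular forms for the lattice $2U\oplus L(-1)$, where $U$ is the hyperbolic plane. We only need their Fourier--Jacobi expansions, in a variable that we call $p$. The Gritsenko lift of a holomorphic Jacobi form is
$$
\Grit(\phi)=\alpha E_k(\tau)+\sum_{m\ge1}(\phi|V_m)\,p^m,
$$
where $E_k$ is the Eisenstein series and $\alpha\ne0$ exactly when the constant $\phi_0$ is nonzero. In that case $k\ge4$ is even.

Next let $\psi=\sum c(n,\ell)q^n\zeta^\ell$ be a weakly holomorphic Jacobi form of weight $0$ and index $L$, with $c(n,\ell)\in\Z$ whenever $2n\le(\ell,\ell)$. Put $c(\ell)=c(0,\ell)$. The Borcherds product of $\psi$ has the Fourier--Jacobi expansion
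\begin{equation}\label{eq:Borch}
\Borch(\psi)=\Theta_c\;p^{C}\exp\Big(-\sum_{m\ge1}(\psi|V_m)\,p^m\Big),
\end{equation}
where $C$ is determined by $\sum_{\ell>0}c(\ell)(\ell,z)^2=C\,(z,z)$. See~\cite{GN} for rank one and~\cite{Gr18} in general.

\section{Warm-up: the order of vanishing in $q$}\label{sec:warmup}

In this section we prove Theorem~\ref{thm:order} and explain how to pass from $L$ to one variable.

\subsection{The basic identity}

Suppose that $\Grit(\phi)$ is a constant multiple of $\Borch(\psi)$. If $\phi_0\neq0$, then the lowest powers of $p$ show that $E_k$ is proportional to $\Theta_c$. This is impossible: $E_k$ has a zero $\tau_0\in\h$, while a theta quotient does not vanish identically on $\{\tau_0\}\times(L\otimes\C)$. Hence $\phi_0=0$ and $C=1$. After rescaling $\phi$ we have $\phi=\Theta_c$ and $c(0)=2k$, and
\begin{equation}\label{eq:basic}
\sum_{m\ge1}\frac{\phi|V_m}{\phi}\,p^{m-1}=\exp\Big(-\sum_{m\ge1}(\psi|V_m)\,p^m\Big).
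\end{equation}
Since $C=1$, the support of $c$ spans $L^\vee\otimes\Q$. The coefficients of $p$ and $p^2$ in~\eqref{eq:basic} give
\begin{equation}\label{eq:first}
\psi=-\frac{\phi|V_2}{\phi},\qquad\qquad \frac{\phi|V_3}{\phi}=\frac12\psi^2-\psi|V_2 .
\end{equation}
The first of these is the formula for $\psi$ used in~\cite{GN,GPY}.

\begin{prop}\label{prop:order}
The $q$-order of $\phi$ is one.
\end{prop}

\begin{proof}
Let $v\ge1$ be the $q$-order, and write $\psi=\sum\psi_n(z)q^n$. By~\eqref{eq:theta},
\begin{equation}\label{eq:product}
\phi=q^v\phi_v(z)\prod_{n\ge1}\prod_{\ell}(1-q^n\zeta^\ell)^{c(\ell)},
\end{equation}
so $\phi_{v+1}=-\psi_0\phi_v$. Also $\psi_0(0)=24v$.

Suppose $v\ge2$ and put $u=\lfloor v/2\rfloor\ge1$. The lowest term of $\phi|V_2$ is $\phi_vq^{v/2}$ if $v$ is even, and $\phi_{v+1}q^{(v+1)/2}$ if $v$ is odd. By~\eqref{eq:first}, the lowest term of $\psi$ is $\psi_{-u}q^{-u}$, with $\psi_{-u}=-1$ in the first case and $\psi_{-u}=\psi_0$ in the second. So $h:=\psi_{-u}(0)$ equals $-1$ or $24v$.

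The lowest term of $\psi|V_m$ is $m^{-1}\psi_{-u}(mz)q^{-um}$. Substitute $p=q^uX$ in the right side of~\eqref{eq:basic} and let $q\to0$ in each coefficient of $X$. The result is
$$
\exp\Big(-\sum_{m\ge1}\psi_{-u}(mz)X^m/m\Big),
$$
which equals $(1-X)^h$ at $z=0$. For both values of $h$ the coefficient of $X^v$ is nonzero. Therefore $\phi|V_{v+1}$ has $q$-order $v-uv\le0$. But $\phi_0=0$ implies that every $\phi|V_m$ vanishes at $q=0$, a contradiction.
\end{proof}

It is convenient to name the properties that we use from now on. They involve no condition at the cusp.

\begin{defn}
A theta quotient $\phi=\Theta_c$ is \emph{admissible} if it has $q$-order one and integral weight $k\ge1$, and~\eqref{eq:basic} holds for a function $\psi$ of weight $0$ that is holomorphic on $\h\times(L\otimes\C)$ and $1$-periodic in $\tau$.
\end{defn}

The condition on the $q$-order reads
\begin{equation}\label{eq:twelve}
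k+\sum_{\ell>0}c(\ell)=12 .
\end{equation}
It implies that $\phi$ transforms under $\SL_2(\Z)$ with trivial multiplier.

\subsection{Multiplicities at torsion points}

\begin{lem}\label{lem:mono}
Let $\phi=\Theta_c$ be admissible, let $\ell_0\in L^\vee$ be primitive, and put $\mu(m)=\sum_{j\ge1}c(jm\ell_0)$. Then
$$
\mu(m)\ge\mu(m')\ge0\qquad\text{whenever } m\mid m'.
$$
If $c(j\ell_0)\ne0$ for some $j\ge1$, then $\mu(1)\ge1$.
\end{lem}

\begin{proof}
The order of $\phi$ along the hyperplane $(\ell_0,z)=1/m$ is $\mu(m)$. Let $t$ be a prime. By~\eqref{eq:basic} the quotient $(\phi|V_t)/\phi$ is holomorphic, and
$$
\phi|V_t=t^{k-1}\phi(t\tau,tz)+\frac1t\sum_{b\bmod t}\phi\Big(\frac{\tau+b}{t},z\Big).
$$
Along $(\ell_0,z)=1/(tm)$, the left side and every term of the sum over $b$ have order at least $\mu(tm)$, while $\phi(t\tau,tz)$ has order $\mu(m)$. Hence $\mu(m)\ge\mu(tm)$. Taking $t$ large gives $\mu(m)\ge0$. If $j$ is the largest integer with $c(j\ell_0)\ne0$, then $\mu(j)=c(j\ell_0)\neq0$, and so $\mu(1)\ge\mu(j)\ge1$.
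\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Proposition~\ref{prop:order}, it remains to bound $k$. The nonzero vectors in the support of $c$ lie on at least $\rk L$ lines. By Lemma~\ref{lem:mono}, each such line contributes at least $1$ to the sum in~\eqref{eq:twelve}. So $k\le12-\rk L$. Restricting $\phi$ to a suitable rational line in $L\otimes\C$ gives a nonzero classical Jacobi form of weight $k$ and positive index. Such a form has positive weight, and $k\ne1$ by Skoruppa's theorem~\cite[\S5]{EZ}.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:mono} alone does not exclude denominators. For example, $\eta^{21}\vartheta(\tau,2z)\vartheta(\tau,3z)/\vartheta(\tau,z)$ has $q$-order one and satisfies its conclusion, with $\mu(1)=\mu(2)=\mu(3)=1$.
\end{rmk}

\subsection{Specializing to one variable}

For $0\neq\lambda\in L$ and $d\ge1$, put
$$
f_\lambda(d)=\sum_{(\ell,\lambda)=d}c(\ell),\qquad k_\lambda=k+\sum_{\ell>0,\ (\ell,\lambda)=0}c(\ell).
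$$

\begin{lem}\label{lem:special}
If $\Theta_c$ is admissible, then so is the theta quotient in one variable
$$
\phi_\lambda(\tau,t)=\eta(\tau)^{2k_\lambda}\prod_{d\ge1}\theta(\tau,dt)^{f_\lambda(d)}.
$$
\end{lem}

\begin{proof}
Equation~\eqref{eq:twelve} is preserved, and $k_\lambda\ge k$ by Lemma~\ref{lem:mono}. Put $\tau'=(a\tau+b)/a'$. A summand of~\eqref{eq:V}, divided by $\phi$, equals
$$
\Big(\frac{a\,\eta(\tau')^2}{\eta(\tau)^2}\Big)^k\ \prod_{\ell>0}\Big(\frac{\theta(\tau',a(\ell,z))}{\theta(\tau,(\ell,z))}\Big)^{c(\ell)}.
$$
Each ratio of theta functions is even in $(\ell,z)$, and its value at $(\ell,z)=0$ is $a\,\eta(\tau')^2/\eta(\tau)^2$. So setting $z=t\lambda$ gives the corresponding expression for $\phi_\lambda$, with weight $k_\lambda$. Thus~\eqref{eq:basic} holds for $\phi_\lambda$ and $\psi(\tau,t\lambda)$.
\end{proof}

We call $\lambda\in L\otimes\Q$ \emph{generic} if $\ell\mapsto(\ell,\lambda)$ is injective on the support of $c$, which contains $0$. For generic $\lambda\in L$ we have $k_\lambda=k$, and $\phi_\lambda$ is a theta block if and only if $\Theta_c$ is.

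\section{The third Fourier--Jacobi coefficient as a sum of residues}\label{sec:residue}

Throughout this section $z\in\C$, and
\begin{equation}\label{eq:onevar}
\phi=\eta^{2k}\prod_{d\ge1}\theta(\tau,dz)^{f(d)},\qquad k\ge1,\qquad k+\sum_{d\ge1}f(d)=12 .
\end{equation}
Its index is $N=\frac12\sum d^2f(d)$. We often drop $\tau$ from the notation, and we assume that $z$ is not a torsion point of $E=\C/(\Z+\tau\Z)$.

\subsection{A differential on the elliptic curve}

Define
$$
\mathcal R(x)=\theta(x)^{2k}\prod_{d\ge1}\big(\theta(x+dz)\,\theta(x-dz)\big)^{f(d)},\qquad
\omega=2\pi i\,\eta^2\,\frac{\mathcal R(x)\,\theta(x)}{\theta(3x)\,\theta(4x)}\,dx .
$$
We have $\theta(x+1)=-\theta(x)$ and $\theta(x+a\tau)=(-1)^aq^{-a^2/2}\e(-ax)\theta(x)$ for $a\in\Z$. Counted with multiplicity, $\mathcal R$ has $24$ theta factors. Since $24+1=3^2+4^2$, the differential $\omega$ descends to $E$. It is invariant under $x\mapsto-x$, and it is regular at $0$ because $k\ge1$. Its poles are the points of order $2$, $3$ and $4$, together with the points $\pm dz$ for which $f(d)<0$.

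The summands of~\eqref{eq:V} are indexed by the subgroups $K\subset E$ of order $m$. Namely, $(a,b,a')$ corresponds to the image $K$ of the lattice $a^{-1}(\Z+\tau'\Z)$, where $\tau'=(a\tau+b)/a'$. Write $\phi_K=a^k\phi(\tau',az)$, so that
$$
\phi|V_m=\frac1m\sum_{|K|=m}\phi_K .
$$
For $K\subset K'$, applying the operation for $K'/K$ and then the one for $K$ gives $\phi_{K'}$.

\begin{lem}\label{lem:res}
Let $\langle x\rangle\subset E$ be the subgroup generated by $x$. Then
$$
\Res_x\omega=\begin{cases}
\phantom{-}\frac13\,\phi_{\langle x\rangle}/\phi & \text{if $x$ has order $3$},\\[2pt]
-\frac14\,\phi_{\langle x\rangle}/\phi_{\langle 2x\rangle} & \text{if $x$ has order $4$},\\[2pt]
-\frac14\,(\phi_{\langle x\rangle}/\phi)^2 & \text{if $x$ has order $2$}.
\end{cases}
$$
\end{lem}

\begin{proof}
Let $\gamma\in\SL_2(\Z)$ have bottom row $(\gamma_1,\gamma_2)$, put $j=\gamma_1\tau+\gamma_2$, and substitute $(\gamma\tau,x/j,z/j)$ for $(\tau,x,z)$. The function $\theta$ has weight $0$, index $\frac12$ and the multiplier of $\eta^2$. Hence $\omega$ is multiplied by $\e(2N\gamma_1z^2/j)$. If $K$ is carried along by $x\mapsto x/j$, then $\phi_K$ is multiplied by $j^k\e(|K|N\gamma_1z^2/j)$; this is the usual computation showing that $V_m$ multiplies the index by $m$. So each of the three right-hand sides is also multiplied by $\e(2N\gamma_1z^2/j)$. As $\SL_2(\Z)$ acts transitively on the points of a given order, it suffices to treat $x=\frac13,\frac14,\frac12$.

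At these three points,~\eqref{eq:theta} shows that $\theta(x+z)\theta(x-z)$ equals, respectively,
$$
-\frac{\theta(3\tau,3z)}{\theta(\tau,z)},\qquad -\frac{\theta(4\tau,4z)}{\theta(2\tau,2z)},\qquad -\frac{\theta(2\tau,2z)^2}{\theta(\tau,z)^2}.
$$
Letting $z\to0$ and using $\theta(\tau,z)\sim2\pi i\,\eta(\tau)^2z$ gives the values of $\theta(x)^2$. The twelve signs cancel, and we find
$$
\mathcal R(\tfrac13)=\frac{\phi_{\langle1/3\rangle}}{\phi},\qquad
\mathcal R(\tfrac14)=\frac{\phi_{\langle1/4\rangle}}{\phi_{\langle1/2\rangle}},\qquad
\mathcal R(\tfrac12)=\Big(\frac{\phi_{\langle1/2\rangle}}{\phi}\Big)^2 .
$$
Finally, $\theta'(a)=(-1)^a2\pi i\,\eta^2$ for $a\in\Z$, and
$$
\theta(\tfrac43)=-\theta(\tfrac13),\qquad \theta(\tfrac34)=\theta(\tfrac14),\qquad \theta(\tfrac32)=-\theta(\tfrac12).
$$
So the residues of $\omega/\mathcal R$ at $\frac13,\frac14,\frac12$ are $\frac13,-\frac14,-\frac14$.
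\end{proof}

\subsection{Comparing the two liftings}

\begin{prop}\label{prop:defect}
Let $\phi$ be as in~\eqref{eq:onevar} and put $\psi=-(\phi|V_2)/\phi$. Then
$$
\frac{\phi|V_3}{\phi}-\frac12\psi^2+\psi|V_2=-\sum_{f(d)<0}\Res_{x=dz}\omega .
$$
In particular, the sum on the right vanishes if $\phi$ is admissible.
\end{prop}

\begin{proof}
Let $w_1,w_2,w_3$ be the ratios $\phi_K/\phi$ for the three subgroups of order two, so that $\psi=-\frac12(w_1+w_2+w_3)$. The product~\eqref{eq:product} with $v=1$ gives
$$
\phi(2\tau,2z)\,\phi\big(\tfrac\tau2,z\big)\,\phi\big(\tfrac{\tau+1}2,z\big)=-\phi(\tau,z)^2\,\phi(\tau,2z),
$$
that is, $\phi_{E[2]}/\phi=-w_1w_2w_3$. A cyclic group $K'$ of order four has the single subgroup $2K'$ of order two, whereas $E[2]$ has three. Therefore
$$
\psi|V_2=-\frac14\sum_{\substack{K\subset K'\\ |K|=2,\ |K'|=4}}\frac{\phi_{K'}}{\phi_K}
=-\frac14\sum_{K'\cong\Z/4}\frac{\phi_{K'}}{\phi_{2K'}}+\frac14\sum_{i<j}w_iw_j .
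$$
The last sum cancels against the cross terms of $\frac12\psi^2$. So the left side of the proposition equals
$$
\frac13\sum_{|K|=3}\frac{\phi_K}{\phi}-\frac14\sum_{K'\cong\Z/4}\frac{\phi_{K'}}{\phi_{2K'}}-\frac18\sum_iw_i^2 .
$$
Cyclic groups of order $3$ and $4$ have two generators each. By Lemma~\ref{lem:res}, this expression is half the sum of the residues of $\omega$ at the points of order $2$, $3$ and $4$. The claim now follows from the residue theorem, since the residues at $dz$ and $-dz$ are equal.
\end{proof}

\section{Excluding denominators}\label{sec:denominators}

In \S\ref{sec:cusp}--\S\ref{sec:four}, $\phi$ is an admissible theta quotient in one variable, written as in~\eqref{eq:onevar}. We put $\zeta=\e(z)$. The \emph{degree} and \emph{leading coefficient} of a rational function of $\zeta$ refer to its expansion at $\zeta=\infty$.

\subsection{Expansion at the cusp}\label{sec:cusp}

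Put $s=\e(x)$, $y=s+s^{-1}$ and $y_d=\zeta^d+\zeta^{-d}$. Set $f(0)=k$, noting that $y_0=2$, and define
$$
R(y)=\prod_{d\ge0}(y-y_d)^{f(d)},\qquad Q(y)=y(y+1)(y^2-4),\qquad W(\zeta)=\sum_{d\ge0}f(d)\,y_d .
$$
Substituting~\eqref{eq:theta} in the definition of $\omega$ gives
$$
\omega=q^2\prod_{n\ge1}(1-q^n)^2\cdot G\cdot\frac{R(y)}{Q(y)}\,dy,\qquad
G=\exp\Big(\sum_{n,j\ge1}A(s^j,\zeta^j)\,\frac{q^{nj}}{j}\Big),
$$
where
\begin{equation}\label{eq:A}
A(s,\zeta)=T(y)-W(\zeta)\,y,\qquad T(y)=(s^4+s^{-4})+(s^3+s^{-3})-(s+s^{-1}).
\end{equation}
Here $T$ is a monic quartic polynomial in $y$. Write $G=\sum_{n\ge0}g_nq^n$. Each $g_n$ lies in $\Q[\zeta^{\pm1}][y]$, and $g_0=1$. For $g$ in this ring, define
$$
I(g)=\text{the coefficient of $y^{-1}$ in the expansion of $gR/Q$ at $y=\infty$}
$$
and
$$
J(g)=\sum_{Q(a)=0}\frac{g(a)R(a)}{Q'(a)}=-\frac{(gR)(0)}4+\frac{(gR)(-1)}3-\frac{(gR)(-2)}8 .
$$
The root $a=2$ does not contribute, because $R(2)=0$.

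\begin{lem}\label{lem:IJ}
For all $n\ge0$ we have $I(g_n)=J(g_n)$ as rational functions of $\zeta$.
\end{lem}

\begin{proof}
Take $z$ real and irrational. Then $y$ is a local coordinate at each point $x=dz$, and the series for $G$ converges uniformly near these points for small $q$. Expanding Proposition~\ref{prop:defect} in $q$ shows that the residues of $g_nR\,dy/Q$ at the poles $y_d$ of $R$ add up to zero. The sum of all its finite residues is $I(g_n)$, and the residues at the roots of $Q$ add up to $J(g_n)$.
\end{proof}

\subsection{Leading terms}\label{sec:leading}

Suppose that $f$ takes a negative value. Let $e$ be the largest integer with $f(e)<0$, and put
$$
r=-f(e),\qquad \nu=\sum_{d>e}f(d),\qquad \delta=\sum_{d\ge1}d\,f(d).
$$
Define an infinite sequence $d_1\ge d_2\ge\cdots$ by listing each $d>e$ exactly $f(d)$ times, and then setting $d_j=e$ for all $j>\nu$. Put $D_j=d_1+\dots+d_j$.

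\begin{lem}\label{lem:I}
Let $i\ge0$ and $j=9+i$. Then $I(y^i)$ has degree $D_j$ and leading coefficient $(-1)^{\min(j,\nu)}b_j$, where $b_j$ is the positive integer
$$
b_j=\binom{f(d_j)}{\#\{l\le j\mid d_l=d_j\}}\quad\text{if } j\le\nu,\qquad\quad
b_j=\binom{r+j-\nu-1}{j-\nu}\quad\text{if } j>\nu .
$$
\end{lem}

\begin{proof}
At $y=\infty$ we have $R=\sum_{j\ge0}a_jy^{12-j}$, where
$$
\sum_ja_ju^j=\prod_{d\ge0}(1-y_du)^{f(d)}.
$$
So $a_j$ is a linear combination of monomials $\prod y_d^{n_d}$ with $\sum n_d=j$ and $n_d\le f(d)$ for all $d>e$. Exactly one of them has maximal degree, namely $y_{d_1}\cdots y_{d_j}$. By the binomial theorem its coefficient is $(-1)^{\min(j,\nu)}b_j$. Since $1/Q=y^{-4}(1+O(y^{-1}))$, the quantity $I(y^i)$ is $a_{9+i}$ plus a constant linear combination of earlier $a_j$. These have smaller degree.
\end{proof}

\begin{lem}\label{lem:J}
For all $i\ge0$ the degree of $J(y^i)$ is at most $\delta$. The coefficient of $\zeta^\delta$ in $J(1)$ is $-\beta_k$, where
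$$
\beta_k=2^{2k-3}+2^{k-2}-3^{k-1}.
$$
If $k=2$, then $J(1)$ has degree $\delta-d_*$, where $d_*$ is the least $d\ge1$ with $f(d)\ne0$.
\end{lem}

\begin{proof}
For a constant $a$, the relation $\sum_{d\ge1}f(d)=12-k$ gives
$$
R(a)=\zeta^\delta\,(2-a)^k\prod_{d\ge1}\big(1-a\zeta^{-d}+\zeta^{-2d}\big)^{f(d)} .
$$
The first two claims follow by taking $a=0,-1,-2$. For $k=2$ we have $\beta_2=0$. The next possible term of $J(1)$ is a multiple of $\zeta^{\delta-d_*}$, and its coefficient is $f(d_*)\big(\frac93-\frac{32}8\big)=-f(d_*)\neq0$.
\end{proof}

The identity $I(1)=J(1)$ now shows that $\delta\ge D_9$. Writing $x_+=\max(x,0)$, we can restate this as follows: for $t=d_9$, which satisfies $e\le t\le d_1$,
\begin{equation}\label{eq:ineq}
\sum_{d\ge1}d\,f(d)\ \ge\ 9t+\sum_{d\ge1}f(d)\,(d-t)_+ .
\end{equation}

\subsection{Weight at least four}\label{sec:four}

\begin{prop}\label{prop:four}
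An admissible theta quotient in one variable of weight $k\ge4$ is a theta block.
\end{prop}

\begin{proof}
Suppose not. We have $\beta_4=9$, $\beta_5=55$, and $\beta_k\ge285$ for $k\ge6$. In particular $\beta_k\neq0$, so the leading coefficients in $I(1)=J(1)$ give $b_9=\beta_k$.

By Lemma~\ref{lem:mono}, the numbers $\mu(m)=\sum_{j\ge1}f(jm)$ satisfy
$$
0\le\mu(m)\le\mu(1)=12-k\le8 .
$$
If $\nu\ge9$, then $d_9>e$, so $f(d_9)\le\mu(d_9)\le8$. If $\nu\le8$, then $\mu(e)\ge0$ gives $r\le\nu$, so $r+8-\nu\le8$. In both cases Lemma~\ref{lem:I} shows that $b_9=\binom ni$ for some $0\le i\le n\le8$. These binomial coefficients are
$$
1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 10,\ 15,\ 20,\ 21,\ 28,\ 35,\ 56,\ 70 ,
$$
and $\beta_k$ is not among them.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

For a lattice of higher rank we can raise the weight by specializing to a line on which some of the theta functions vanish.

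\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{sec:warmup}, $\Theta_c$ is admissible. Suppose that $c(\ell_-)<0$ for some $\ell_-\neq0$. Extend $\ell_-$ to a basis of $L^\vee\otimes\Q$ consisting of vectors in the support of $c$. Choose $\lambda_0\in L$ orthogonal to the other $\rk L-1$ basis vectors, with $(\ell_-,\lambda_0)>0$. Applying Lemma~\ref{lem:mono} to each line orthogonal to $\lambda_0$ gives
$$
k_{\lambda_0}\ge k+\rk L-1\ge4 .
$$
By Lemma~\ref{lem:special} and Proposition~\ref{prop:four} we have $f_{\lambda_0}\ge0$. Moreover $\sum_{d\ge1} f_{\lambda_0}(d)=12-k_{\lambda_0}\le8$. Since $d\le t+(d-t)_+$, it follows that
\begin{equation}\label{eq:eight}
\sum_\ell c(\ell)\,(\ell,\lambda_0)_+\ \le\ 8t+\sum_\ell c(\ell)\,\big((\ell,\lambda_0)-t\big)_+\qquad\text{for all } t\ge0 .
\end{equation}

Now let $\lambda\in L$ be generic. Then $\phi_\lambda$ is admissible and is not a theta block. By~\eqref{eq:ineq}, there is a number $t$ with
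$$
(\ell_-,\lambda)\le t\le\max_{c(\ell)\neq0}(\ell,\lambda)
\qquad\text{and}\qquad
\sum_\ell c(\ell)\,(\ell,\lambda)_+\ \ge\ 9t+\sum_\ell c(\ell)\,\big((\ell,\lambda)-t\big)_+ .
$$
This statement is homogeneous in $(\lambda,t)$, so it holds for all generic $\lambda\in L\otimes\Q$. Let such $\lambda$ tend to $\lambda_0$, and pass to a subsequence along which $t$ converges. The last inequality then holds at $\lambda_0$ for some $t\ge(\ell_-,\lambda_0)>0$. This contradicts~\eqref{eq:eight}.

So $\Theta_c$ is a theta block. It has the form~\eqref{eq:block} by~\eqref{eq:twelve}, and the relation among the $\ell_i$ is the equation $C=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
One direction is Theorem~\ref{thm:main}. For the other, put $m=12-k$ and let $\mathsf D_m\subset\Z^m$ be the sublattice of vectors of even norm. We use Gritsenko's theorem that for $1\le m\le8$ the lift of the Jacobi form $\eta^{24-3m}\prod_{i=1}^m\vartheta(\tau,z_i)$ of index $\mathsf D_m$ is a Borcherds product; see~\cite{Gr18,GPY}, and~\cite{GN} for $m=1$. Given~\eqref{eq:block}, the map $z\mapsto((\ell_i,z))_i$ is an isometric embedding $L\to \mathsf D_m$ none of whose coordinates vanishes identically. Restriction along it commutes with the $V_m$. It therefore carries the expansion~\eqref{eq:Borch} of this product to that of the Borcherds product of the restricted $\psi$, and the lift to $\Grit(\phi)$. This is the argument of~\cite{GPY}.

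For $L=\langle2N\rangle$, the forms~\eqref{eq:block} are $\pm\eta^{3k-12}\prod_i\vartheta(\tau,n_iz)$ with $n_i\ge1$ and $\sum n_i^2=2N$. The divisor of such a form determines the multiset of the $n_i$.
\end{proof}

\section{Weights two and three}

We have $\beta_3=1$ and $\beta_2=0$, so the identity for $g_0$ no longer gives a contradiction. In this section we use the identities for $g_1$ and $g_2$. We keep the notation of \S\ref{sec:leading}.

\begin{prop}\label{prop:low}
Let $\phi$ be an admissible theta quotient in one variable, of weight $2$ or $3$, that is not a theta block. Then $\nu\le10$, $d_1=3e$, and $f(2e),f(3e)\ge r$.
\end{prop}

\begin{proof}
First we show that
\begin{equation}\label{eq:delta}
\delta<D_{10}.
\end{equation}
If $k=3$, then $I(1)=J(1)$ gives $\delta=D_9$. If $k=2$, it gives $\delta=D_9+d_*$, and $d_*\le e\le d_{10}$. These cannot both be equalities: if $d_*=e$, then $\nu-r=10$, and so $d_{10}>e$. This proves~\eqref{eq:delta}.

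Since $\mu(e)\ge0$ we have $\nu\ge1$. So $W$ has degree $d_1$ and positive leading coefficient. By~\eqref{eq:A} we have $g_1=T(y)-Wy$, and hence
$$
I(T)-W\,I(y)=J(g_1).
$$
By Lemma~\ref{lem:I}, the two terms on the left have degrees $D_{13}$ and $d_1+D_{10}$. By Lemma~\ref{lem:J} and~\eqref{eq:delta}, the right side has degree less than $d_1+D_{10}$. So the leading terms on the left cancel. Comparing their degrees and signs gives
\begin{equation}\label{eq:tie}
d_1=d_{11}+d_{12}+d_{13},\qquad (-1)^{\min(13,\nu)}=(-1)^{\min(10,\nu)} .
\end{equation}
The second equation says that $\nu\le10$ or $\nu=12$.

Suppose $\nu=12$. Then $d_1>3e$ by~\eqref{eq:tie}. From $g_2=A+\frac12\big(A^2+A(s^2,\zeta^2)\big)$ we obtain
$$
g_2=P(y)-W(\zeta)\,y\,(T(y)+1)+\tfrac12\big(W(\zeta)^2-W(\zeta^2)\big)\,y^2+W(\zeta^2),
$$
where $P\in\Q[y]$ has degree $8$. Apply $I$ to the four terms.
\begin{enumerate}
\item The first has degree $D_{17}=D_{14}+3e<d_1+D_{14}$.
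\item The second has degree $d_1+D_{14}$. Its leading coefficient is negative, since that of $I(y^5)$ has sign $(-1)^{12}$.
\item The third also has negative leading coefficient. Indeed, that of $I(y^2)$ has sign $(-1)^{11}$, and that of $W(\zeta)^2-W(\zeta^2)$ is positive because $\nu\ge2$.
\item The fourth has degree $2d_1+D_9<d_1+D_{13}$, by~\eqref{eq:tie}.
\end{enumerate}
The second and third terms cannot cancel, so $I(g_2)$ has degree at least $d_1+D_{14}$. On the other hand, $J(g_2)$ has degree at most $2d_1+\delta<2d_1+D_{10}=d_1+D_{13}$. This contradicts Lemma~\ref{lem:IJ}.

Hence $\nu\le10$, and~\eqref{eq:tie} gives $d_1=3e$. Therefore
$$
\mu(e)=f(2e)+f(3e)-r,\qquad \mu(2e)=f(2e),\qquad \mu(3e)=f(3e).
$$
The remaining inequalities follow from Lemma~\ref{lem:mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
By Theorems~\ref{thm:order} and~\ref{thm:main} we have $k\in\{2,3\}$. In rank one the assertion is Proposition~\ref{prop:low}. In general, that proposition applied to $\phi_\lambda$ gives
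$$
\max_{c(\ell)\ne0}(\ell,\lambda)=3\max_{c(\ell)<0}(\ell,\lambda)
$$
for all generic $\lambda\in L$. By homogeneity and continuity this holds for all real $\lambda$, and a convex polytope is determined by its support function.
\end{proof}

\end{document}
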